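\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Jordan property for automorphism groups\\ of Weyl skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
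\maketitle

\begin{abstract}
Every finite group of automorphisms of the $n$-th Weyl skew field
embeds in the Cremona group of rank $2n$.
It follows that the automorphism group is Jordan,
which answers the noncommutative form of a question of J.-P. Serre.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $A_n=\CC\langle x_1,\ldots,x_n,\del_1,\ldots,\del_n\rangle$
be the Weyl algebra $(n\geq 1)$,
and let $D_n$ be its skew field of fractions.
Automorphisms of complex algebras are understood to be $\CC$-linear.

\begin{thm}
\label{thm;main}
There is a constant $J(n)$ such that any finite subgroup $G$ of $\Aut(D_n)$
has a normal abelian subgroup of index at most $J(n)$,
which is generated by at most $2n$ elements.
If $G\subset\Aut(A_n)$, then $n$ generators suffice,
and this number is optimal.
\end{thm}

A group is called Jordan if its finite subgroups have
normal abelian subgroups of bounded index.
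The name comes from Jordan's theorem for $\GL_n(\CC)$.
Serre \cite{serre1} proved that the plane Cremona group is Jordan,
and he asked about $\Bir(\PP^n)$.
An affirmative answer was given by Yu.~Prokhorov and C.~Shramov \cite{ps1},
subject to the boundedness of Fano varieties,
which was then proved by C.~Birkar \cite{birkar}.
Birational changes of the variables $x_i$ give an embedding
$\Bir(\PP^n)\subset\Aut(D_n)$.
Hence, Theorem \ref{thm;main} extends their result to a much larger group,
which also contains the Fourier transform,
the twists by closed rational $1$-forms,
and the inner automorphisms.

The finite subgroups of $\Aut(A_1)$ are conjugate to subgroups of $\SL_2(\CC)$
(see \cite{ahv}).
Finite group actions on $D_n$ have mostly been studied
in connection with the noncommutative Noether problem
of J.~Alev and F.~Dumas \cite{ad}, where the action is given in advance.
The difficulty with an arbitrary finite subgroup is that
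it comes with no invariant filtered subalgebra,
so that one cannot pass to symbols.
The following theorem provides a substitute.
For a smooth connected complex variety $X$,
let $\cD(X)$ be the skew field of fractions of
the ring of differential operators on an affine open subset of $X$.
Let $\Bir(T^{\ast}X,\omega)$ be the group of
birational self-maps of $T^{\ast}X$ which preserve the symplectic form.

\begin{thm}
\label{thm;limit}
For any finitely generated subgroup $\Gamma\subset\Aut\cD(X)$,
there is a homomorphism $\rho:\Gamma\to\Bir(T^{\ast}X,\omega)$
whose kernel is torsion-free.
If $X=\CC^n$ and $\Gamma\subset\Aut(A_n)$,
then $\rho(\Gamma)$ consists of polynomial automorphisms.
\end{thm}

\begin{cor}
\label{cor;varieties}
\mbox{}
\begin{enumerate}
\item
If a smooth projective model of $X$ has no non-zero holomorphic $1$-form,
then $\Aut\cD(X)$ is Jordan.
\item
If $X$ is not uniruled, then $\Aut\cD(X)$ and $\Bir(X)$ have
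the same finite subgroups up to isomorphism, and $\Aut\cD(X)$ is Jordan.
\item
If $\dim X\leq 2$, then $\Aut\cD(X)$ fails to be Jordan exactly when
$X$ is birational to $E\times\PP^1$ for an elliptic curve $E$.
\end{enumerate}
\end{cor}

For automorphisms of $A_n$, a homomorphism as in Theorem \ref{thm;limit}
is due to Y.~Tsuchimoto \cite{tsuchimoto}
and to A.~Belov-Kanel and M.~Kontsevich \cite{bk}.
For skew fields, the closest earlier work that we know
is that of A.~Tikaradze \cite{tikaradze}.
He reduced isomorphisms of skew fields of differential operators modulo $p$,
and he obtained stable birational equivalences in large characteristic.
We need to return to characteristic $0$ together with the group action,
and we do so by a degree bound which does not depend on $p$.

We mention two limitations.
The outer automorphism group of $D_n$ is not Jordan
(Proposition \ref{prop;out}).
Also, we do not determine the optimal number of generators for $\Aut(D_n)$.
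We show only that it lies between $n$ and $2n$.

\subsection{Main ideas}

In characteristic $p$, the centre of the Weyl skew field
is the rational function field in the $2n$ variables $x_i^p,\del_i^p$.
So an automorphism $\varphi$ which can be reduced modulo $p$
gives a Cremona transformation,
whose components are $\varphi(x_i)^p$ and $\varphi(\del_i)^p$.
These are analogues of $p$-curvatures.

Write $u=\varphi(x_i)$ as a fraction $ab^{-1}$ of operators of degree at most $d$.
Since $a$ and $b$ need not commute, we have no usable formula for $u^p$.
We look at the characteristic polynomial of the multiplication by $u$ instead.
It is a quotient of two determinants
of degree at most $dp^{2n-1}$ in the central variables.
It is also equal to $(T^p-u^p)^{p^{2n-1}}$.
After extracting the root, we see that $u^p$ has degree at most $d$.
This step is a variant of the observation of
J.-B.~Bost, Y.~Laszlo and C.~Pauly \cite{lp}
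that the characteristic polynomial of a $p$-curvature descends along Frobenius.
The use of that descent to get bounds independent of $p$
is found in T.~Mochizuki's paper \cite[Section 4]{mochizuki}.

Cremona transformations of bounded degree in growing characteristics
can be assembled into one in characteristic $0$.
No element of finite order is lost on the way,
because the reduced skew field has degree a power of $p$.

\section{Preliminary}

\subsection{Notation}

Let $n=\dim X\geq 1$.
We write $\CC(X)=\CC(x)(z)$,
where $x=(x_1,\ldots,x_n)$ is a transcendence basis,
and $z$ is a root of an irreducible polynomial $f\in\CC[x,T]$
which is monic of degree $r$ in $T$.
Let $\delta\in\CC[x]$ be its discriminant.
For $X=\CC^n$, we take $f=T-1$ and $\delta=1$.

Let $R$ be a commutative ring with a given homomorphism
from the ring generated by the coefficients of $f$.
We put
\[
 B_R:=R[x,\delta^{-1}][T]/(f),
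 \qquad
 \Lambda_R:=\bigoplus_{\alpha\in\ZZ_{\geq 0}^n}B_R\cdot\del^{\alpha}.
\]
The class of $T$ is denoted by $z$.
As $B_R$ is \'etale over $R[x]$, the derivations $\del_i$ extend to $B_R$,
and $\Lambda_R$ is a ring with the relations $[\del_i,b]=\del_i(b)$.

We say that a field $k$ is admissible
if $f$ is irreducible over $k$ and $\delta\neq 0$ in $k[x]$.
Then $\Lambda_k$ is a noetherian domain.
Its skew field of fractions is denoted by $\cD_k$.
It is generated over $k$ by $x_i,\del_i,z$,
and it contains $D_n(k)=\Frac A_n(k)$.
We have $\cD_{\CC}=\cD(X)$.
The degree of an element of $A_n(k)$ means its total degree in $x$ and $\del$.

\begin{lem}
\label{lem;basis}
The elements $1,z,\ldots,z^{r-1}$ form a basis of $\cD_k$
as a right $D_n(k)$-vector space.
\end{lem}
\pf
They form a basis of the ring $S=\Frac(B_k)[\del]$
as a right $k(x)[\del]$-module.
By clearing denominators on the right, they are independent over $D_n(k)$.
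The space $V=\bigoplus z^iD_n(k)$ is stable under left multiplication by $S$.
A non-zero element of $S$ acts on $V$ injectively and $D_n(k)$-linearly,
and hence bijectively.
So $V$ is stable under $\cD_k$.
Since $1\in V$, we obtain $V=\cD_k$.
\qed

\subsection{Size of an algebraic function}

For an admissible field $k$, we put
\[
 L^0_k:=k(x,\xi),\qquad
 L_k:=\Frac(B_k)(\xi)=\bigoplus_{i=0}^{r-1}L_k^0\cdot z^i,
\]
where $\xi=(\xi_1,\ldots,\xi_n)$ are commuting variables.
The Poisson bracket given by
$\{\xi_i,x_j\}=\delta_{ij}$ and $\{x_i,x_j\}=\{\xi_i,\xi_j\}=0$
extends uniquely from $L_k^0$ to $L_k$.
Thus $L_{\CC}$ is the Poisson field of rational functions on $T^{\ast}X$.

The degree of an element of $L_k^0$ is the maximum of
the degrees of its numerator and denominator in lowest terms.
For $a=\sum a_iz^i\in L_k$, we call $\max_i\deg a_i$ the size of $a$.

\begin{lem}
\label{lem;size}
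Let $a\in L_k$ be a root of a non-zero polynomial
whose coefficients are elements of $k[x,\xi]$ of degree at most $e$.
Then the size of $a$ is bounded in terms of $e$ and $\deg f$ only.
\end{lem}
\pf
Let $h$ be the absolute height on an algebraic closure of $L_k^0$,
regarded as the function field of $\PP^{2n}_k$ (\cite[Chapter 3]{lang}).
It is equal to the degree on $L_k^0$,
and it is invariant under conjugation and inversion.
The heights $h(b+c)$ and $h(bc)$ are at most $h(b)+h(c)$.
By Gauss's lemma, $h(a)\leq e$ and $h(z)\leq\deg f$.
For the $r$ embeddings $\sigma$ of $L_k$ over $L_k^0$,
we have $\sigma(a)=\sum_i a_i\,\sigma(z)^i$.
The matrix of this linear system is invertible, because $\delta\neq 0$.
Cramer's rule bounds $h(a_i)$.
\qed

\subsection{Finite groups of birational maps}

We collect the known results which we shall use.

\begin{thm}
\label{thm;known}
Let $Y$ be a smooth connected projective complex variety.
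\begin{enumerate}
\item
{\rm(\cite[Theorem 4.2]{ps1}, \cite{birkar})}
If $Y$ is rationally connected,
any finite subgroup of $\Aut(Y)$ has a subgroup which fixes a point of $Y$,
and whose index is bounded in terms of $\dim Y$ only.
\item
{\rm(\cite[Theorem 1.8]{ps2}, \cite{birkar})}
If $H^0(Y,\Omega^1_Y)=0$, or if $Y$ is not uniruled, then $\Bir(Y)$ is Jordan.
\item
{\rm(\cite{zarhin})}
For an elliptic curve $E$, the group $\Bir(E\times\PP^1)$ is not Jordan.
\item
{\rm(\cite[Theorem 1.2]{serre2})}
An algebraic action of a group of prime power order on $\CC^N$ has a fixed point.
\end{enumerate}
\end{thm}

We also use two standard facts in characteristic $0$.
A finite group of birational self-maps acts regularly
on some smooth projective model.
If a finite group acts faithfully on a smooth connected variety
and fixes a point, then it acts faithfully on the tangent space at that point.

\section{Classical limit of automorphisms}

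\subsection{Positive characteristic case}

Assume that $k=\FF_p$ is admissible.
The centre of $\Lambda_k$ is the polynomial ring
$B_k^p[\del_1^p,\ldots,\del_n^p]$,
and $\Lambda_k$ is an Azumaya algebra of rank $p^{2n}$ over it
(\cite[Lemma 1.3.2, Theorem 2.2.3]{bmr}).
Hence, the centre $Z$ of $\cD_k$ satisfies $[\cD_k:Z]=p^{2n}$,
and we have the isomorphism
\[
 \iota:L_k\longrightarrow Z,\qquad
 \iota(x_i)=x_i^p,\quad \iota(\xi_i)=\del_i^p,\quad \iota(z)=z^p.
\]
We put $P:=k[x^p,\del^p]$ and $Z^0:=\Frac P=\iota(L_k^0)$.
Degrees in $P$ are counted so that $x_i^p$ and $\del_i^p$ have degree $1$.

\begin{prop}
\label{prop;degree}
Let $u\in\cD_k$ be an element such that $u^p\in Z$.
Assume that there are $b\neq 0$ and $a_{ij}$ in $A_n(k)$,
of degree at most $d$, such that
\begin{equation}
\label{eq;fraction}
 u\,z^j\,b=\sum_{i=0}^{r-1}z^i\,a_{ij}
 \qquad (j=0,\ldots,r-1).
\end{equation}
Then $u^p$ is a root of a non-zero polynomial
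whose coefficients are elements of $P$ of degree at most $rd$.
\end{prop}
\pf
By Lemma \ref{lem;basis},
the monomials $z^ix^{\alpha}\del^{\beta}$
$(0\leq i<r,\ 0\leq\alpha_l,\beta_l<p)$
form a basis of $\cD_k$ over $Z^0$.
We give such a monomial the weight $|\alpha|+|\beta|$.
We define $Z^0$-linear endomorphisms $\mathsf A$ and $\mathsf B$ of $\cD_k$ by
\[
 \mathsf A(z^jw)=\sum_iz^ia_{ij}w,\qquad
 \mathsf B(z^jw)=z^jbw
 \qquad\bigl(w\in D_n(k)\bigr).
\]
Then $\mathsf B$ is invertible,
and (\ref{eq;fraction}) says that
the left multiplication by $u$ is $\mathsf A\mathsf B^{-1}$.

The matrices of $\mathsf A$ and $\mathsf B$ have entries in $P$.
An entry in a column of weight $e$ and a row of weight $e'$
is zero, or has degree at most $(d+e-e')/p$.
Each term in the expansion of a determinant
uses every row and every column once, so that the weights cancel.
As the matrices have size $rp^{2n}$, the coefficients of
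\[
 \Delta(T):=\det(T\mathsf B-\mathsf A)\in P[T]
\]
have degree at most $rd\,p^{2n-1}$.
Up to the non-zero factor $\det\mathsf B$,
this is the characteristic polynomial over $Z^0$
of the left multiplication by $u$.

We compute the same polynomial in another way.
Put $c:=u^p$.
The left multiplication by $u$ is $Z$-linear,
and its $p$-th power is the scalar $c$.
Hence, its only eigenvalue is $c^{1/p}$,
and its characteristic polynomial over $Z$ is $(T^p-c)^{p^{2n-1}}$.
The one over $Z^0$ is the norm of this polynomial.
Let $Q(T)\in P[T]$ be a primitive polynomial
which is proportional to $N_{Z/Z^0}(T-c)$.
Then $Q(c)=0$, and $\Delta(T)$ is proportional over $Z^0$ to
$Q(T^p)^{p^{2n-1}}$.
The latter is primitive, so it divides $\Delta(T)$ in $P[T]$ by Gauss's lemma.
By comparing the degrees in the variables of $P$,
we see that the coefficients of $Q$ have degree at most $rd$.
\qed

\begin{lem}
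\label{lem;faithful}
Let $\psi$ be an automorphism of $\cD_k$ which is trivial on $Z$.
If $\psi^N=1$ for some $0<N<p$, then $\psi=1$.
\end{lem}
\pf
By the Skolem--Noether theorem, $\psi$ is the conjugation by some $a\neq 0$.
We have $a^N\in Z$, and so $[Z(a):Z]\leq N<p$.
This degree divides $p^{2n}$. Hence $a\in Z$.
\qed

\subsection{Mixed characteristic case}

Let $\Gamma\subset\Aut(\cD_{\CC})$ be generated by
a finite set which is closed under inversion.
We take a finitely generated subfield $F\subset\CC$
containing the coefficients of $f$,
such that these generators send $x_i,\del_i,z$ into $\cD_F$.
Then $\Gamma$ acts faithfully on $\cD_F$ by $F$-automorphisms.

By a theorem of Cassels \cite{cassels},
for any finite subset of $F^{\times}$,
there are infinitely many primes $p$ with an embedding $F\subset\QQ_p$
under which the subset consists of units.
Since $F$ is countable, we can choose embeddings
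$F\subset\QQ_{p_m}$ $(m=1,2,\ldots)$
such that every element of $F^{\times}$ is a unit for large $m$.
In particular, $p_m\to\infty$.
The ring $O_m:=F\cap\ZZ_{p_m}$ is a discrete valuation ring
with uniformizer $p_m$ and residue field $k_m:=\FF_{p_m}$.
As $f$ is absolutely irreducible,
the Bertini--Noether theorem shows that $k_m$ is admissible for large $m$.
We discard the other indices.

The ring $\Lambda_{O_m}$ is $p_m$-adically separated by Gauss's lemma.
It has no $p_m$-torsion, and its reduction $\Lambda_{k_m}$ is a domain.
Hence, the $p_m$-adic order is a valuation on $\Lambda_F$,
and it extends to a valuation $v_m$ of $\cD_F$.
Let $\cO_m$ be the valuation ring.
Its maximal ideal is $p_m\cO_m$.
Its units are the fractions of
elements of $\Lambda_{O_m}\setminus p_m\Lambda_{O_m}$.
Therefore
\[
 \cO_m/p_m\cO_m=\cD_{k_m}.
\]
Any given non-zero element of $\cD_F$ is a unit of $\cO_m$ for large $m$.

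\begin{lem}
\label{lem;reduction}
Any $\varphi\in\Gamma$ preserves $v_m$ for large $m$.
\end{lem}
\pf
For large $m$, the images of $x_i,\del_i,z,\delta^{-1}$ under $\varphi$
lie in $\cO_m$.
Then $\varphi$ induces a ring homomorphism
$\psi:\Lambda_{k_m}\to\cD_{k_m}$.
It is enough to show that $\psi$ is injective,
because then $\varphi$ sends
$\Lambda_{O_m}\setminus p_m\Lambda_{O_m}$ to units.

Let $g$ be one of $x_i,\del_i,z$,
and write $\varphi^{-1}(g)=st^{-1}$ with $s,t\in\Lambda_F$.
For large $m$, we have $s,t\in\Lambda_{O_m}$ and $v_m(\varphi(t))=0$.
So $g=\psi(\bar s)\psi(\bar t)^{-1}$ in $\cD_{k_m}$,
and the image of $\psi$ generates $\cD_{k_m}$ as a skew field.

Let $C$ be the centre of $\Lambda_{k_m}$.
By the above, $C':=\Frac\psi(C)$ is central in $\cD_{k_m}$.
The domain $C'\cdot\psi(\Lambda_{k_m})$ is finite dimensional over $C'$.
So it is a skew field, and it is equal to $\cD_{k_m}$.
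It follows that $C'$ has transcendence degree $2n$ over $k_m$.
Since $C$ is a finitely generated domain of dimension $2n$,
the map $\psi$ is injective on $C$.
Finally, $\Lambda_{k_m}$ is a domain which is integral over $C$,
so that any non-zero ideal contains a non-zero element of $C$.
Hence $\psi$ is injective.
\qed

For large $m$, let $\varphi_m$ be the induced automorphism of $\cD_{k_m}$.
It preserves the centre, and we put
\[
 \varphi_m^c:=\iota^{-1}\circ\varphi_m\circ\iota\in\Aut(L_{k_m}).
\]
For given $\varphi,\varphi'\in\Gamma$,
we have $(\varphi\varphi')_m^c=\varphi_m^c\,(\varphi')_m^c$ for large $m$.

\begin{lem}
\label{lem;bounded}
The sizes of $\varphi^c_m(x_i)$, $\varphi^c_m(\xi_i)$ and $\varphi^c_m(z)$
are bounded independently of $m$.
\end{lem}
\pf
Let $g$ be one of $x_i,\del_i,z$, and put $u:=\varphi(g)$.
We expand the elements $uz^j$ in the basis of Lemma \ref{lem;basis} over $F$,
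and we take a common right denominator of the coefficients.
This gives relations (\ref{eq;fraction}) with $a_{ij},b\in A_n(F)$.
For large $m$, they reduce to relations for $\varphi_m(g)$
with $\bar b\neq 0$ and with no increase of the degrees.
The element $\varphi_m(g)^{p_m}=\varphi_m(g^{p_m})$ is central.
So we may apply Proposition \ref{prop;degree}, and then Lemma \ref{lem;size}.
\qed

\begin{lem}
\label{lem;poisson}
The automorphism $\varphi_m^c$ preserves the Poisson bracket.
\end{lem}
\pf
The argument is the one given for the Weyl algebra in \cite{bk}.
Put $p=p_m$.
For $a,b\in Z$, take lifts $\tilde a,\tilde b\in\cO_m$,
and let $\langle a,b\rangle\in\cD_{k_m}$ be the class of
$p^{-1}[\tilde a,\tilde b]$.
It does not depend on the lifts, because $a$ and $b$ are central.
It is skew-symmetric, it is a derivation in each variable,
and it is compatible with $\varphi_m$.
By Wilson's theorem, we have
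\[
 [\del_i^p,x_i^p]
 =\sum_{j=1}^{p}j!\binom{p}{j}^2x_i^{p-j}\del_i^{p-j}
 \equiv p!\equiv -p\pmod{p^2}.
\]
All the other pairs among the $x_i^p$ and $\del_j^p$ commute.
Since $Z$ is separable over $Z^0$,
a biderivation on $Z$ is determined by its values on these elements.
Hence $\langle\iota a,\iota b\rangle=-\iota\{a,b\}$ for $a,b\in L_{k_m}$.
\qed

\subsection{Complex number field case}

We prove Theorem \ref{thm;limit}.
As in \cite{tsuchimoto}, we use a non-principal ultrafilter,
here on the set of indices $m$.
Let $K$ and $L^{\ast}$ be the ultraproducts of
the fields $k_m$ and $L_{k_m}$, respectively.
The reduction maps give an embedding $F\subset K$.
The field $K$ is admissible, because $f$ is absolutely irreducible.

The natural map $K[x,\xi]\to L^{\ast}$ is injective,
and it extends to an embedding of Poisson fields $L_K\subset L^{\ast}$.
A sequence of polynomials of bounded degree
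has coefficients in only finitely many positions,
so it defines an element of $K[x,\xi]$.
Hence, any sequence $a_m\in L_{k_m}$ of bounded size
defines an element of $L_K$.

For $\varphi\in\Gamma$, the sequence $(\varphi_m^c)$ defines
a $K$-automorphism $\varphi^{\ast}$ of $L^{\ast}$,
and $\varphi\mapsto\varphi^{\ast}$ is a homomorphism.
By Lemma \ref{lem;bounded}, $\varphi^{\ast}$ sends $x_i,\xi_i,z$ into $L_K$.
The same holds for its inverse.
So $\varphi^{\ast}$ restricts to an automorphism of $L_K$,
which is Poisson by Lemma \ref{lem;poisson}.

The cardinality of $K$ is at most that of $\CC$, and $F$ is countable.
So we can embed $K$ in $\CC$ over $F$.
Extension of scalars embeds the group of Poisson $K$-automorphisms of $L_K$
in the group of Poisson automorphisms of $L_{\CC}$,
which is isomorphic to $\Bir(T^{\ast}X,\omega)$.
Thus we obtain $\rho$.

Let $\varphi\in\ker\rho$ have finite order $N$.
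Then $\varphi_m^c$ fixes $x_i,\xi_i,z$ for infinitely many $m$.
For such $m$, if it is large enough, we have $\varphi_m^N=1$ and $p_m>N$.
So $\varphi_m=1$ by Lemma \ref{lem;faithful}.
Hence, for each $g$ among $x_i,\del_i,z$,
the element $\varphi(g)-g$ is a non-unit of $\cO_m$ for infinitely many $m$.
It must be $0$, and we conclude $\varphi=1$.

If $\Gamma\subset\Aut(A_n)$,
then $\varphi_m$ preserves $A_n(k_m)$ and its centre for large $m$.
So $\varphi_m^c(x_i)$ and $\varphi^c_m(\xi_i)$ are polynomials of bounded degree,
and $\rho(\varphi)$ is polynomial.
\qed

\section{Finite subgroups}

\subsection{Proof of Theorem \ref{thm;main}}

Let $G\subset\Aut(D_n)$ be finite.
By Theorem \ref{thm;limit}, it embeds in $\Bir(\PP^{2n})$.
So it acts faithfully on a smooth projective rational variety of dimension $2n$.
By Theorem \ref{thm;known} (1),
a subgroup of bounded index fixes a point,
and hence embeds in $\GL_{2n}(\CC)$.
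By Jordan's theorem, we obtain an abelian subgroup $H\subset G$
which embeds in $\GL_{2n}(\CC)$,
and whose index is at most a constant $J_0(n)$.
As $H$ is diagonalizable,
each of its subgroups is generated by at most $2n$ elements.
The intersection of the conjugates of $H$ is normal in $G$,
and its index is at most $J(n):=J_0(n)!$.
This proves the first claim.

For the second claim, we show that
any finite abelian subgroup $H\subset\Aut(A_n)$ is generated by $n$ elements.
It is enough to consider the Sylow subgroups,
so we may assume that $H$ has prime power order.
By Theorem \ref{thm;limit},
$H$ acts faithfully on $\CC^{2n}$ by polynomial symplectic automorphisms.
It has a fixed point by Theorem \ref{thm;known} (4),
and so it embeds in $\Sp_{2n}(\CC)$.
The symplectic form pairs the eigenspace of a character $\chi$
perfectly with that of $\chi^{-1}$.
Hence $H$ is diagonal in some symplectic basis,
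and it embeds in $(\CC^{\times})^n$.
So it is generated by $n$ elements.

The substitutions $x_i\mapsto t_ix_i$, $\del_i\mapsto t_i^{-1}\del_i$
give subgroups $(\ZZ/\ell)^n\subset\Aut(A_n)$ for all primes $\ell$.
For large $\ell$, they have no proper subgroup of index below a given bound.
So the number $n$ is optimal.
\qed

\subsection{Proof of Corollary \ref{cor;varieties}}

By Theorem \ref{thm;limit}, any finite subgroup $G\subset\Aut\cD(X)$
embeds in $\Bir(T^{\ast}X,\omega)\subset\Bir(X\times\PP^n)$.
So (1) follows from Theorem \ref{thm;known} (2).

Assume that $X$ is not uniruled.
Then $T^{\ast}X\to X$ is birational to
the maximal rationally connected fibration of $X\times\PP^n$.
Hence, every automorphism of $L_{\CC}$ preserves the subfield $\CC(X)$,
and we obtain a homomorphism $G\to\Bir(X)$.
Let $g$ be in its kernel.
Since $g$ is Poisson and fixes the $x_j$,
we have $\{g(\xi_i)-\xi_i,x_j\}=0$ for all $i,j$.
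So $g(\xi_i)=\xi_i+a_i$ with $a_i\in\CC(X)$.
As $g$ has finite order, all the $a_i$ vanish, and $g=1$.
Thus $G$ embeds in $\Bir(X)$.
Conversely, $\Bir(X)$ acts faithfully on $\cD(X)$ for any $X$.
With Theorem \ref{thm;known} (2), we obtain (2).

If $\dim X\leq 2$, the only cases not covered by (1) and (2)
are the surfaces birational to $C\times\PP^1$,
where $C$ is a smooth projective curve of positive genus.
If $C$ is elliptic,
the subgroup $\Bir(X)$ is not Jordan by Theorem \ref{thm;known} (3).
If the genus is at least $2$,
the kernel of $\Bir(C\times\PP^3)\to\Aut(C)$ has finite index.
It is the Cremona group of rank $3$ over $\CC(C)$.
This field embeds in $\CC$ as an abstract field,
so the kernel is Jordan by Theorem \ref{thm;known} (2).
A group with a Jordan subgroup of finite index is Jordan,
and we obtain (3).
\qed

\subsection{Outer automorphisms}

\begin{prop}
\label{prop;out}
The quotient $\Out(D_n)$ of $\Aut(D_n)$ by the inner automorphisms
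is not Jordan for any $n\geq 1$.
\end{prop}
\pf
We first recall why the centralizer of $x_1,\ldots,x_n$ in $D_n$ is $\CC(x)$.
Expand an element $a$ of it as $\sum_{j\leq N}a_j\del_1^j$,
where the $a_j$ lie in the skew field generated by
$\CC(x)$ and $\del_2,\ldots,\del_n$.
From $0=[a,x_1]=\sum ja_j\del_1^{j-1}$, we obtain $a=a_0$.
We repeat the argument for $\del_2,\ldots,\del_n$.

Let $\ell$ be an odd prime, and let $\zeta$ be a primitive $\ell$-th root of unity.
For $\epsilon\in\ZZ^{\ell}$, let $\tau_{\epsilon}$ be the automorphism
which fixes all the generators except $\del_1$, and satisfies
\[
 \tau_{\epsilon}(\del_1)
 =\del_1+\frac{1}{2}\sum_{j=1}^{\ell}\frac{\epsilon_j}{x_1-\zeta^j}.
\]
If all the $\epsilon_j$ are even,
$\tau_{\epsilon}$ is the conjugation by $\prod_j(x_1-\zeta^j)^{-\epsilon_j/2}$.
Conversely, assume that $\tau_{\epsilon}$ is the conjugation by $a$.
Then $a\in\CC(x)$, and
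$\tau_{\epsilon}(\del_1)-\del_1=-\del_1(a)/a$
has integer residues along the hyperplanes $x_1=\zeta^j$.
So all the $\epsilon_j$ are even.
Thus we have $(\ZZ/2)^{\ell}\subset\Out(D_n)$.

The automorphism $x_1\mapsto\zeta x_1$, $\del_1\mapsto\zeta^{-1}\del_1$
has order $\ell$, and it permutes the factors cyclically.
Hence $\Out(D_n)$ contains $(\ZZ/2)^{\ell}\rtimes\ZZ/\ell$.
An abelian subgroup of this group is either contained in $(\ZZ/2)^{\ell}$,
or meets it in at most the two constant vectors.
In both cases its index is at least $\ell$.
Since $\ell$ is arbitrary, the claim follows.
\qed

\begin{thebibliography}{99}

\bibitem{ad}
J. Alev and F. Dumas,
{\em Op\'erateurs diff\'erentiels invariants et probl\`eme de Noether},
in {\em Studies in Lie Theory}, Progr. Math. {\bf 243},
Birkh\"auser, (2006), 21--50.

\bibitem{ahv}
J. Alev, T. J. Hodges and J.-D. Velez,
{\em Fixed rings of the Weyl algebra $A_1(\CC)$},
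J. Algebra {\bf 130}, (1990), 83--96.

\bibitem{bk}
A. Belov-Kanel and M. Kontsevich,
{\em Automorphisms of the Weyl algebra},
Lett. Math. Phys. {\bf 74}, (2005), 181--199.

\bibitem{bmr}
R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin,
{\em Localization of modules for a semisimple Lie algebra in prime characteristic},
Ann. of Math. {\bf 167}, (2008), 945--991.

\bibitem{birkar}
C. Birkar,
{\em Singularities of linear systems and boundedness of Fano varieties},
Ann. of Math. {\bf 193}, (2021), 347--405.

\bibitem{cassels}
J. W. S. Cassels,
{\em An embedding theorem for fields},
Bull. Austral. Math. Soc. {\bf 14}, (1976), 193--198.

\bibitem{lang}
S. Lang,
{\em Fundamentals of Diophantine Geometry},
Springer-Verlag, New York, 1983.

\bibitem{lp}
Y. Laszlo and C. Pauly,
{\em On the Hitchin morphism in positive characteristic},
Internat. Math. Res. Notices, (2001), 129--143.

\bibitem{mochizuki}
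T. Mochizuki,
{\em Good formal structure for meromorphic flat connections
on smooth projective surfaces},
arXiv preprint, 2008.

\bibitem{ps1}
Yu. Prokhorov and C. Shramov,
{\em Jordan property for Cremona groups},
Amer. J. Math. {\bf 138}, (2016), 403--418.

\bibitem{ps2}
Yu. Prokhorov and C. Shramov,
{\em Jordan property for groups of birational selfmaps},
Compos. Math. {\bf 150}, (2014), 2054--2072.

\bibitem{serre1}
J.-P. Serre,
{\em A Minkowski-style bound for the orders of the finite subgroups
of the Cremona group of rank $2$ over an arbitrary field},
Mosc. Math. J. {\bf 9}, (2009).

\bibitem{serre2}
J.-P. Serre,
{\em How to use finite fields for problems concerning infinite fields},
Contemp. Math. {\bf 487}, (2009), 183--193.

\bibitem{tikaradze}
A. Tikaradze,
{\em Noncommutative Noether's problem is almost equivalent
to the classical Noether's problem},
arXiv:2104.08674.

\bibitem{tsuchimoto}
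Y. Tsuchimoto,
{\em Endomorphisms of Weyl algebra and $p$-curvatures},
Osaka J. Math. {\bf 42}, (2005), 435--452.

\bibitem{zarhin}
Yu. G. Zarhin,
{\em Theta groups and products of abelian and rational varieties},
Proc. Edinb. Math. Soc. {\bf 57}, (2014), 299--304.

\end{thebibliography}
\end{document}
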